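# The Complexity of a Precursor and the Length of a Shockwave Wormhole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Susskind's comparison of complexity with wormhole length assumes that a precursor $UWU^\dagger$ costs twice as many gates as $U$. I prove this for exact circuit complexity in the Hayden-Preskill random circuit on $n$ qubits, together with the switchback delay $2\log_2 n$. The complexity of the one-shock state then follows the whole Shenker-Stanford length formula, with an expected error of $O(\log\log n+T/n)$ time steps, for times $T$ up to $2^{n/40}$. Arbitrary two-qubit gates and any number of clean ancillas are allowed. The lower bound is twice what parameter counting can give. It comes from a second-derivative identity that holds at every cut through a circuit.

## 1 Complexity and Shockwave Length

### 1.1 The Factor of Two

In [1] Susskind tested the proposal that the length of an Einstein-Rosen bridge is complexity divided by entropy. The test case was a BTZ black hole perturbed by a simple operator $W$, acting on the left at time $-t_W$. In AdS units, with a divergent constant removed, the length is [2]

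$$d=2\ln\Big[\cosh\frac{t_L+t_R}{2}+q\,e^{(2t_W+t_L-t_R)/2}\Big],\tag{1.1}$$

where $q$ is of order the inverse entropy. For $t_R=0$ and large $t_W$ this grows as $2t_W+t_L$. The complexity was argued to do the same, because the precursor contains both $U$ and $U^\dagger$. Stanford and Susskind [3] then observed that the two factors cancel for a scrambling time, which accounts for $q$. This is the switchback effect (see also [4]).

These arguments exhibit a circuit, so they give an upper bound. That no shorter circuit exists was assumed.

The rigorous lower bounds obtained since then concern $U$ itself. Exact complexity grows linearly in random circuits [5, 6]. So does approximate complexity, up to losses that have been steadily reduced [7, 8, 9] and, for a designed ensemble, to a constant factor [10]. These proofs compare the number of unitaries in an ensemble with the number of short circuits. Such a comparison cannot produce the factor of two, because $UWU^\dagger$ has no more parameters than $U$. Optimality theorems for parametrized circuits [11] assume that each parameter is used once. The switchback effect has been derived for Krylov complexity in double-scaled SYK [12], but that quantity is not a minimum over circuits.

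Here I prove the missing lower bound, in the circuit model that [3] used to illustrate the effect.

### 1.2 The Circuit Model and the Result

Each black hole consists of $n$ qubits, with $n$ even and large. In one time step, or *layer*, the qubits are paired by a uniformly random perfect matching, and each pair undergoes a Haar-random gate [13, 3]. All choices are independent. The perturbation $W$ is any one-qubit unitary that is not a multiple of the identity.

The complexity $\mathcal C(V)$ is the least number of two-qubit gates that implement $V$ exactly, up to a phase. The gates are arbitrary, may act on any pairs, and may depend on $V$ in any way. One-qubit gates are free. Any number of ancillas may be used if they start and end in $|0\rangle$.

Write $y_+=\max(y,0)$, and let $\log$ mean $\log_2$.

**Theorem.** *Let $U_1$ consist of $r$ layers and $U_2$ of $s$ further layers, with $T=r+s\le 2^{n/40}$. Put $V=U_2U_1WU_1^{-1}$. Then*

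$$\frac{\mathcal C(V)}{n/2}=s+2(r-\log n)_+-\Delta,\tag{1.2}$$

*where $\Delta\ge-6$ always, and*

$$\mathbb E\,\Delta=O(\log\log n+T/n).\tag{1.3}$$

*The implied constant is absolute.*

Markov's inequality, applied to $\Delta+6$, turns this into a statement about typical circuits. For $\log n\ll r\le2^{n/40}$, the precursor $U_1WU_1^{-1}$ needs $2-o(1)$ times as many gates as $U_1$. For $T\ll n\log n$ the error is $o(\log n)$, so the coefficient of the switchback delay is determined as well. A term $T/n$ cannot be avoided: consecutive layers have on average about half a pair in common, and such gates merge.

Now consider the two-sided state. Model the thermofield double by $n$ Bell pairs $|\Phi\rangle$. Let $U(t',t)$ evolve from $t$ to $t'$, with $U(t,t')=U(t',t)^{-1}$. The right side evolves by $U(0,-t_R)^{\mathsf T}$, so that opposite time translations on the two sides preserve the Bell-pair form of the state. The shockwave state is

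$$|\Psi(t_L,t_R)\rangle=(V\otimes1)|\Phi\rangle,\qquad V=U(t_L,-t_W)\,W\,U(-t_W,-t_R).\tag{1.4}$$

Define its complexity as the least number of gates that prepare it from $|\Phi\rangle$, when Alice and Bob each act on their own side with their own clean ancillas.

This number equals $\mathcal C(V)$. Since $|\Phi\rangle$ has full Schmidt rank, each party must restore the ancillas on every input. They therefore implement unitaries $A$ and $B$ with $AB^{\mathsf T}\propto V$. Transposing Bob's circuit moves it to Alice's side at no cost.

The light cone of $W$ initially doubles in each layer, while the butterfly effect in (1.1) grows as $e^t$. So let one layer last $\ln2$ AdS times, and set $q=1/n$. With times counted in layers, (1.1) becomes

$$\frac d{\ln2}=\max\{\,|t_L+t_R|,\ 2t_W+t_L-t_R-2\log n\,\}+O(1).\tag{1.5}$$

**Corollary.** *Let $t_W\ge0$ and $t_L\ge-t_W$, and suppose that $T=|t_L|+|t_R|+t_W\le2^{n/40}$. Then*

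$$\mathbb E\left|\frac{\mathcal C(\Psi)}{n/2}-\frac d{\ln 2}\right|=O(\log\log n+T/n).$$

*Proof.* Suppose $t_R\le t_W$. Then $V$ or $V^{-1}$ has the form in the Theorem, with $s=|t_L+t_R|$ and $r=t_W+\min(t_L,-t_R)$. Inversion does not change complexity, and $s+2r=2t_W+t_L-t_R$. Hence (1.2) reproduces (1.5).

If $t_R>t_W$ there is no fold, and $W$ can be absorbed into a Haar gate. The Theorem applies with $r=0$ and $s=t_L+t_R$, which is then the larger entry in (1.5). ∎

### 1.3 Stretching in Reverse

It was suggested in [1] that a precursor can reverse the usual growth of complexity. The corresponding decrease of $d$ was discussed in [3].

The Corollary proves this reversal in the circuit model. Set $t_L=0$ and take $t_W\gg\log n$. Up to the stated error, the complexity falls by $n/2$ gates per step of Bob's time until $t_R=t_W-\log n$, and then rises at the same rate. For all $0\le t_R\le t_W$ the state is built from the same $t_W$ layers. What decreases is the number of gates that must be paid for twice.

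### 1.4 What Is Not Proved

- The complexity is exact. By compactness the lower bound survives a small enough error for each circuit, but I have no useful bound on that error.
- The dynamics is a random circuit, not a fixed Hamiltonian.
- Gates that couple Alice's side to Bob's are not allowed in preparing the state.
- Only one fold is treated. The two-shock formula of [1] and the many-shock formula of [3] remain open.

## 2 Cuts and Commutators

The idea is to cut a hypothetical short circuit for $V$ into an early part and a late part. If both parts are short, then many deformations of $V$ change only the early part, and many change only the late part. Their mixed second derivatives are then confined to a small space. For a precursor, these derivatives are commutators that span a much larger space.

Throughout this section the matchings are fixed. The gates of $U_1$ and $U_2$ form a point $\theta$ of $\Theta=U(4)^{nT/2}$. The formula $V(\theta)=U_2U_1WU_1^{-1}$ also makes sense on $\Theta_{\mathbb C}=GL(4,\mathbb C)^{nT/2}$.

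### 2.1 Counting Parameters

This subsection is the method of [5], with ancillas added. Let $\iota$ be the isometry that appends ancillas in the state $|0\rangle$.

**Lemma 1.** *Let $H$ consist of one-qubit gates on the $n$ data qubits, followed by $j$ two-qubit gates in a fixed layout. The map from the gates to $H\iota$ has rank at most $9j+3n+1$ everywhere.*

*Proof.* The one-qubit gates and the overall phase give $3n+1$ directions. Take the two-qubit gates in order, and vary each by inserting $X\in\mathfrak u(4)$ at its input. The phase has already been counted. So has any one-qubit $X$ on a wire that comes from a data input or an earlier gate.

If both wires are of this kind, at most $16-7=9$ directions are new. If one wire is a fresh ancilla, only the restriction of $X$ to $\mathbb C^2\otimes|0\rangle$ matters, which leaves $12-4=8$. If both are fresh, $7-1=6$ remain. ∎

Any circuit can be put in this form by absorbing its other one-qubit gates into two-qubit gates. A circuit with $m$ gates needs at most $2m$ ancillas, so there are finitely many layouts.

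Suppose that $\mathcal C(V(\theta))\le m$ on a set of positive measure. Pad shorter circuits with identity gates. For some layout, the equation

$$H\iota=\iota V(\theta)\tag{2.1}$$

is then solvable on a set of positive measure.

I use three standard facts [14]. Projections of semialgebraic sets are semialgebraic. A semialgebraic set of positive measure has an interior point. A semialgebraic surjection has a semialgebraic section, which is smooth off a set of lower dimension. Consequently:

$$\text{the gates in (2.1) can be chosen as smooth functions of }\theta\text{ on some nonempty open set.}\tag{2.2}$$

The map $V$ is analytic and $\Theta$ is connected, so $V$ has its maximal rank on a dense set. Lemma 1 and (2.2) therefore give, almost surely,

$$9\,\mathcal C(V)+3n+1\ \ge\ \max_{\theta\in\Theta}\operatorname{rank}dV_\theta .\tag{2.3}$$

### 2.2 Cutting a Circuit in Two

A *direction* $p$ is a gate of $U_2U_1$ together with a Pauli operator $P_p$ that acts nontrivially on both of its qubits. Each gate has nine directions. Order the directions so that later layers come later.

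Choose a set $I$ of directions, and let $J\subset I$ consist of those belonging to $U_1$. Write

$$N=|I|,\qquad N'=|J|,\qquad \delta=\lceil2\sqrt N\,\rceil .$$

For $x\in\mathbb C^I$, deform $\theta$ by inserting $e^{ix_pP_p}$ at the output of the gate of $p$, in the chosen order. For $\xi\in\mathbb C^I$ and $\eta\in\mathbb C^J$, define the bilinear map

$$\beta_\theta(\xi,\eta)=\big(\partial_\xi\partial_\eta V-\partial_\eta V\,V^{-1}\,\partial_\xi V\big)_{x=0}.\tag{2.4}$$

Call a matrix-valued bilinear map *nondegenerate* if, for all $\delta$-dimensional subspaces $K\subset\mathbb C^I$ and $K'\subset\mathbb C^J$, its values on $K\times K'$ span at least $2N$ dimensions.

This is a Zariski-open condition. Its failure is a closed condition on the triple $(\beta,K,K')$, and projection along a product of Grassmannians preserves closed sets.

**Proposition 2.** *Suppose that $N'\ge\delta+3n+1$, and that $\beta_\theta$ is nondegenerate at one point of $\Theta_{\mathbb C}$. Then for almost every $\theta\in\Theta$,*

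$$9\,\mathcal C(V)\ \ge\ N+N'-2\delta-6n-9.\tag{2.5}$$

*Proof.* Put

$$j=\Big\lfloor\frac{N-\delta-3n-1}9\Big\rfloor,\qquad j'=\Big\lfloor\frac{N'-\delta-3n-1}9\Big\rfloor .$$

It suffices to show that $\mathcal C(V)>j+j'$ almost surely. If this fails, (2.2) supplies a smooth family of circuits $H=H_{\rm late}H_{\rm early}$, with $j$ gates in the late part and $j'$ in the early part. Define

$$\Lambda=\iota^\dagger H_{\rm late},\qquad R=H_{\rm early}\,\iota .$$

Equation (2.1) gives

$$V=\Lambda R,\qquad R=\Lambda^\dagger V.\tag{2.6}$$

Applying Lemma 1 to $\Lambda^\dagger$ and to $R$ gives

$$\operatorname{rank}d\Lambda\le N-\delta,\qquad \operatorname{rank}dR\le N'-\delta.\tag{2.7}$$

Shrink the open set so that both ranks are constant. A nonzero polynomial on $\Theta_{\mathbb C}$ cannot vanish on a nonempty open subset of $\Theta$. Our open set therefore contains a point at which $\beta_\theta$ is nondegenerate. We work at that point.

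By (2.7) there are real $\delta$-dimensional subspaces $K\subset\mathbb R^I$ and $K'\subset\mathbb R^J$ such that

$$\partial_\xi\Lambda=0\quad(\xi\in K),\qquad\partial_\eta R=0\quad(\eta\in K').$$

For such $\xi$ and $\eta$, differentiating (2.6) gives

$$\partial_\xi R=\Lambda^\dagger\partial_\xi V,\qquad \partial_\eta V=(\partial_\eta\Lambda)\Lambda^\dagger V .$$

Hence $\partial_\eta\Lambda\,\partial_\xi R=\partial_\eta V\,V^{-1}\partial_\xi V$. This term cancels when we expand $\partial_\xi\partial_\eta(\Lambda R)$ in (2.4), and we are left with

$$\beta_\theta(\xi,\eta)=(\partial_\xi\partial_\eta\Lambda)\,R+\Lambda\,(\partial_\xi\partial_\eta R).\tag{2.8}$$

By the constant rank theorem, locally $\Lambda=\varphi\circ\pi$ with $\pi$ a submersion and $\varphi$ an immersion. Since $\partial_\xi\Lambda=0$, we have $\partial_\xi\pi=0$. Therefore

$$\partial_\xi\partial_\eta\Lambda=d\varphi(\partial_\xi\partial_\eta\pi)\in\operatorname{im}d\Lambda .$$

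In the same way, $\partial_\eta R=0$ implies $\partial_\xi\partial_\eta R\in\operatorname{im}dR$.

All the values (2.8) thus lie in $(\operatorname{im}d\Lambda)R+\Lambda(\operatorname{im}dR)$. By (2.7) this space has dimension less than $2N$. After complexifying $K$ and $K'$, this contradicts nondegeneracy. ∎

### 2.3 A Rank-One Precursor

It remains to find one nondegenerate point, with $I$ containing almost every direction after the scrambling time. The point is only a certificate, so its gates need not be typical or even unitary. The use of Clifford gates to certify a rank comes from [5].

Let $W$ act on qubit $0$, and call the other $n-1$ qubits *active*. Let $e_0,e_1$ be orthonormal eigenvectors of $W$, with eigenvalues $\lambda\ne\mu$. Set $E=|e_0\rangle\langle e_1|$, so that $E^2=0$. After the first layer, all our gates will act trivially on qubit $0$. They are chosen in three stages.

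**1) Spreading.** In layer 1, apply $1+E\otimes Z$ to qubit $0$ and its partner, and the identity to all other pairs. Conjugation turns $W$ into

$$W+(\mu-\lambda)E\otimes Z .$$

Call the partner *reached*. In each later layer, whenever a reached qubit meets an unreached active qubit, apply the CNOT that sends $Z\otimes1$ to $Z\otimes Z$. Both qubits are then reached. Use the identity on all other pairs.

Let $\tau$ be the first layer after which every active qubit is reached. At that time the operator is $W+(\mu-\lambda)E\otimes Z^{\otimes(n-1)}$.

**2) Entangling.** For $\epsilon>0$ the matrix $m_\epsilon=|+\rangle\langle-|+\epsilon|-\rangle\langle+|$ is similar to $\sqrt\epsilon\,Z$. Conjugate each $Z$ into $m_\epsilon/\sqrt\epsilon$.

In the next eight layers, apply controlled-$Z$ to every pair of active qubits in the matching. Finish with an independent, uniformly random one-qubit Clifford gate on each active qubit. All the one-qubit operations are absorbed into these eight layers.

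Let $Q$ be the product of the controlled-$Z$ gates and the final Cliffords. Let $G$ be the product of all the first $r_0=\tau+8$ layers. Then

$$\widetilde W=GWG^{-1}=(1+\kappa E\otimes M_\epsilon)\,W,\qquad M_\epsilon=Q\,m_\epsilon^{\otimes(n-1)}Q^{-1},\tag{2.9}$$

where $\kappa\neq0$ depends on $\epsilon$. At $\epsilon=0$ the operator $M_\epsilon$ has rank one:

$$M_0=|u\rangle\langle v|,\qquad u=Q|+\cdots+\rangle,\quad v=Q|-\cdots-\rangle.$$

Both $u$ and $v$ are joint eigenvectors of the stabilizer group $\mathcal G$ generated by the operators $QX_iQ^{-1}$. Membership in $\mathcal G$ is always understood up to a phase.

**3) Scrambling.** In every remaining layer, use independent, uniformly random two-qubit Clifford gates on the active pairs. Use the identity on the pair containing qubit $0$.

Assume that $r>r_0$. The *candidate* directions are those of the Clifford gates in stage 3. There are $9(n/2-1)$ of them in each layer. For each candidate, pull $iP_p$ back through the circuit to the end of stage 2. The result $a_p$ is $i$ times a Pauli string on the active qubits.

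Discard $p$ if $a_p\in\mathcal G$, or if $a_pa_{p'}\in\mathcal G$ for some earlier candidate $p'$. Let $I$ be the set that remains.

A Pauli string outside $\mathcal G$ anticommutes with an element of $\mathcal G$, so it has zero expectation value in $u$ and in $v$. Therefore each of the families

$$\{u\}\cup\{a_pu\}_{p\in I},\qquad\{v\}\cup\{a_p^\dagger v\}_{p\in I}\tag{2.10}$$

is orthonormal.

**Lemma 3.** *For every outcome of the random choices, and all sufficiently small $\epsilon>0$, the map $\beta_\theta$ at this point is nondegenerate.*

*Proof.* Up to constant invertible factors on the left and right, the deformed $V$ equals

$$F(x)=\prod_{p\in I}^{\text{decreasing}}e^{x_pa_p}\ \prod_{p\in J}^{\text{increasing}}e^{-x_p\tilde a_p},\qquad\tilde a_p=\widetilde Wa_p\widetilde W^{-1}.$$

The constant factors do not affect nondegeneracy. Since $W$ commutes with $a_p$ and $E^2=0$, equation (2.9) gives

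$$\tilde a_p=a_p+\kappa E\otimes[M_\epsilon,a_p].\tag{2.11}$$

For any product $\prod_ke^{y_kb_k}$ written from left to right, direct expansion shows that the expression (2.4) equals $\sum_{k<l}\xi_k\eta_l[b_k,b_l]$. Apply this to $F$, in which each variable of $J$ occurs twice. On the coordinate vectors $p\in I$ and $p'\in J$ we get

$$\beta(p,p')=\begin{cases}[a_p,\ a_{p'}-\tilde a_{p'}],&p\ge p',\\[2pt] [\tilde a_{p'},\ a_p-\tilde a_p],&p<p'.\end{cases}$$

Using (2.11) and $E^2=0$, both cases become $\beta=-\kappa E\otimes B_\epsilon$, where

$$B_\epsilon(p,p')=[a_>,[M_\epsilon,a_<]] .$$

Here $a_>$ and $a_<$ are the later and the earlier of $a_p,a_{p'}$. Nondegeneracy is an open condition, so it suffices to prove it for $B_0$. Expanding the commutators,

$$B_0(p,p')=a_p|u\rangle\langle v|a_{p'}+a_{p'}|u\rangle\langle v|a_p-a_>a_<|u\rangle\langle v|-|u\rangle\langle v|a_<a_> .$$

Take matrix elements between the vectors in (2.10). The last two terms drop out. Extending $\eta$ by zero outside $J$, we find for all $p,p'\in I$

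$$\langle a_pu|\,B_0(\xi,\eta)\,|a_{p'}^\dagger v\rangle=\xi_p\eta_{p'}+\xi_{p'}\eta_p .\tag{2.12}$$

So $B_0(\xi,\eta)$ determines the symmetric product of $\xi$ and $\eta$. The kernel of symmetrization on $K\otimes K'$ is $\bigwedge^2(K\cap K')$, whose dimension is at most $\delta(\delta-1)/2$. The values of $B_0$ on $K\times K'$ therefore span at least $\delta(\delta+1)/2\ge2N$ dimensions. ∎

## 3 Scrambling and Stabilizer States

Two estimates remain. The spreading stage must take little more than $\log n$ layers, and few directions must be discarded. Probabilities in this section refer to the matchings and to the auxiliary Clifford gates. We regard the matchings as continuing indefinitely, so that $\tau$ is always defined.

### 3.1 Filling the Light Cone

The following is an estimate of the kind familiar from rumor spreading [15].

**Lemma 4.** *We have $\tau\ge\log n$, and $\mathbb E\,\tau\le\log n+O(\log\log n)$.*

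*Proof.* Put $m=n-1$, and let $h_k$ be the number of reached qubits after layer $k+1$. Then $h_0=1$ and $h_k\le2^k$, which gives the lower bound. Each reached qubit has a uniformly random partner, so

$$\mathbb E(h_{k+1}\mid h_k)=2h_k-h_k^2/m.\tag{3.1}$$

By induction, $\mathbb E(2^k-h_k)\le(4^k-2^k)/(2m)$. Take $k=\lfloor\log(m/\log n)\rfloor$. Markov's inequality shows that, with probability at least $1-1/\log n$, the reached fraction $z=h_k/m$ is at least $1/(4\log n)$.

While $z\le1/2$, its increment in one layer lies in $[0,z]$ and has mean at least $z/2$. So $z$ grows by a factor of at least $5/4$ with probability at least $1/3$. The expected time to pass $1/2$ is thus $O(1+\log(1/z))$. This is $O(\log\log n)$ in the likely case and $O(\log n)$ otherwise, hence $O(\log\log n)$ on average.

Once $y=1-z\le1/2$, equation (3.1) says that the next value of $y$ has mean $y^2$. It is therefore at most $y^{3/2}$ with probability at least $1-\sqrt y>1/4$. Since $y$ never increases, $O(\log\log n)$ such steps bring it below $1/m$, and so to zero. ∎

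### 3.2 Discarded Directions

Since $\tau$ is a stopping time, the later matchings are again independent and uniform. The *weight* of a Pauli string is the number of qubits on which it acts nontrivially. Under random gates the weight follows a Markov chain, as in [16]. We need the following bound for that chain.

**Lemma 5.** *Pull a fixed nonidentity Pauli string on the active qubits back through $k$ layers of stage 3. Its final weight $w_k$ satisfies*

$$\mathbb E\,(2/3)^{w_k}\le g_k:=0.9^k+10\cdot2^{-n/35}.$$

*Proof.* Consider one layer acting on a string of weight $w\ge1$. A gate that meets the string outputs a uniformly random nonidentity two-qubit Pauli. The output has weight one with probability $2/5$, and weight two otherwise.

In the mean, a gate that meets the string on one qubit therefore multiplies $(2/3)^w$ by $4/5$. A gate that meets it on both qubits multiplies it by $6/5$. The partner of qubit $0$ contributes a factor of $1$.

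Let $\ell$ be the number of matched pairs inside the set formed by the support and qubit $0$. The product of the factors is at most $(4/5)^w2^\ell$.

This set has $w+1$ elements. Any $i$ specified disjoint pairs in it are all matched with probability at most $(n-w)^{-i}$. For $w\le n/10$ and $n\ge10$, it follows that

$$\mathbb E\,2^\ell=\sum_i\mathbb E\binom\ell i\le\exp\frac{w(w+1)}{2(n-w)}\le e^{w/9}.$$

Since $\tfrac45e^{1/9}<0.9$, the layer contracts the mean of $(2/3)^w$ by a factor of $0.9$ in this range.

If $w>n/10$, the new weight exceeds $n/20$, and $(2/3)^{n/20}\le2^{-n/35}$. In all cases, then,

$$\mathbb E(2/3)^{w_{k+1}}\le0.9\,\mathbb E(2/3)^{w_k}+2^{-n/35}.$$

Iterating proves the lemma. ∎

**Lemma 6.** *A fixed Pauli string $c$ of weight $w\ge1$ on the active qubits satisfies*

$$\Pr(c\in\mathcal G)\le\min\{(2/3)^w,\ O(n^{-3})\}.$$

*Proof.* Let $\Omega$ be the support of $c$. Pulling $c$ back through the one-qubit Cliffords of stage 2 makes it uniform among the $3^w$ strings with this support. At most $2^w$ of them belong to any stabilizer group. This gives the first bound. It also gives the second when $w>6\log n$.

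Suppose that $w\le6\log n$, and condition on the one-qubit Cliffords. Before those gates, the elements of the stabilizer group are $X^AZ^{\Gamma A}$. Here $A$ is a set of active qubits, and $\Gamma$ is the mod-2 adjacency matrix of the eight controlled-$Z$ layers.

The string $c$ fixes $A\subset\Omega$. Membership requires that $A$ be nonempty. It also requires that every qubit outside $\Omega\cup\{0\}$ be matched to $A$ an even number of times.

In each of the eight matchings, reveal the partners of the still unmatched members of $A$ one at a time. There are between $8$ and $8w$ draws. Call a draw *stale* if it lands in $\Omega\cup\{0\}$ or on a previously drawn qubit. Given the past, a draw is stale with probability at most $10w/(n-2w)$.

If $c\in\mathcal G$, each draw that is not stale must be followed by a stale draw of the same qubit. At least half of the draws, and so at least four, are then stale. The probability of this is at most

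$$\binom{8w}{4}\Big(\frac{10w}{n-2w}\Big)^4=O(w^8/n^4)=O(n^{-3}).\qquad∎$$

**Lemma 7.** *The expected number of discarded directions is $O(T)$.*

*Proof.* Number the layers of stage 3 from $1$. Consider a nonidentity string at the input of layer $k$ that is determined by layers $k$ and later. It is independent of the earlier layers and of $\mathcal G$. By Lemmas 5 and 6, its pullback lies in $\mathcal G$ with probability at most

$$f_k=\min\{g_{k-1},\,O(n^{-3})\}.$$

Because $T\le2^{n/40}$, we have

$$\sum_{k\le T}g_k=O(1),\qquad\sum_{k\le T}f_k=O(n^{-3}\log n).\tag{3.2}$$

Fix a candidate $p$ in layer $k$. The probability that $a_p\in\mathcal G$ is at most $f_k$. Now let $p'$ be an earlier candidate, in layer $k'\le k$. Let $c$ be $P_p$ pulled back to the output of layer $k'$. There are two ways to have $a_pa_{p'}\in\mathcal G$.

*The product $cP_{p'}$ is not proportional to the identity.* Pulled through layer $k'$, it is a string of the kind just considered. Its probability of ending in $\mathcal G$ is at most $f_{k'}$. There are fewer than $5n$ candidates per layer, so by (3.2) the sum over all $p'$ is $O(n^{-2}\log n)$.

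*We have $c=\pm P_{p'}$.* Then $k'<k$, the string $c$ has weight two, and its support is a pair in the matching of layer $k'$. After passing through its own layer, $P_p$ has crossed $k-k'-1$ independent layers. By Lemma 5 its weight is two with probability at most $\tfrac94g_{k-k'-1}$. The matching of layer $k'$ is independent of $c$, and contains a given pair with probability $1/(n-1)$. By (3.2), the sum over $k'$ is $O(1/n)$.

Each of the $O(nT)$ candidates is therefore discarded with probability $O(1/n)$. ∎

### 3.3 Proof of the Theorem

The upper bound is the cancellation described in [3]. Gates of $U_1$ outside the light cone of $W$ cancel against their inverses. In layer $k$ the cone contains at most $\min(2^{k-1},n/2)$ gates. Hence

$$\mathcal C(V)\le\frac n2s+2\sum_{k=1}^r\min\big(2^{k-1},n/2\big)\le\frac n2\big[s+2(r-\log n)_++6\big],$$

which says that $\Delta\ge-6$.

For the lower bound, first use $U_2$ alone. Choose its gates as in stage 3, and pull the candidate directions back to the start of $U_2$. Distinct Pauli strings give linearly independent derivatives of $V$. Let $b'$ be the number of strings that repeat an earlier one up to sign. The second case in the proof of Lemma 7 shows that $\mathbb E\,b'=O(T)$. By (2.3), almost surely,

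$$\mathcal C(V)\ge\frac n2s-O(n+T+b').\tag{3.3}$$

Next suppose that $r>r_0$, and use the construction of Section 2.3. Let $b$ be the number of discarded directions, and set $b=0$ when $r\le r_0$. Then

$$N\ge9\Big(\frac n2-1\Big)(r+s-r_0)-b,\qquad N'\ge9\Big(\frac n2-1\Big)(r-r_0)-b.$$

Also $N\le9nT/2$, so $\delta=O(n+T)$. If $N'\ge\delta+3n+1$, Proposition 2 and Lemma 3 give, almost surely,

$$\mathcal C(V)\ge\frac n2\big[s+2(r-r_0)_+\big]-O(n+T+b+b').\tag{3.4}$$

If $N'<\delta+3n+1$, then $n(r-r_0)=O(n+T+b)$, and (3.4) follows from (3.3). It also follows from (3.3) when $r\le r_0$. Thus (3.4) holds in every case.

Since $r_0\ge\log n$, comparing (3.4) with (1.2) gives

$$\Delta\le2(r_0-\log n)+O\Big(1+\frac{T+b+b'}n\Big).$$

Average over the matchings and the auxiliary Clifford gates. Lemmas 4 and 7 then give $\mathbb E\,\Delta=O(\log\log n+T/n)$. ∎
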